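\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ve}{\varepsilon}

\begin{document}

\begin{center}
{\large\bf A M\"untz Theorem and a Remez-Type Inequality\\
for Quotients from Two M\"untz Systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find a necessary and sufficient condition for the quotients of M\"untz
polynomials, with different exponents in the numerator and the denominator, to
be dense in $C[0,1]$. We also prove a Remez-type inequality for such quotients
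which has the right order for every pair of exponent sets.
\end{abstract}

\section{Introduction}

Three well-known theorems on approximation by powers of $x$ (see \cite{BEbook}
for a general account) form the background of this paper.

Let $|A|$ stand for the Lebesgue measure of $A\subset\R$. Consider sequences
\begin{equation}\label{seq}
\La=\{0=\la_0<\la_1<\cdots\},\qquad \Ga=\{0=\ga_0<\ga_1<\cdots\},
\end{equation}
and let $M(\La)$ be the real linear span of the powers $x^\la$, $\la\in\La$.
The first theorem is that of M\"untz \cite{Mu}: the space $M(\La)$ is dense in
$C[0,1]$ if and only if
\begin{equation}\label{muntz}
\sum_{k\ge1}\frac1{\la_k}=\infty .
\end{equation}
If the series converges, then by the work of Clarkson and Erd\H os \cite{CE} and
Schwartz \cite{Sc} every function in the closure of $M(\La)$ is analytic on
$(0,1)$.

The second theorem belongs to Somorjai \cite{So} and to Bak and Newman
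\cite{BN}. It says that the quotients $p/q$ with $p,q\in M(\La)$ are dense in
$C[0,1]$ for every $\La$, however sparse.

The third is the Remez-type inequality of Borwein and Erd\'elyi \cite{BE}. If the
series in (\ref{muntz}) converges, $A\subset[\varrho,1]$, and $|A|\ge s>0$, then
\begin{equation}\label{be}
\max_{[0,\varrho]}|p|\le C(\La,s)\sup_A|p|,\qquad p\in M(\La).
\end{equation}
With its help they extended M\"untz's theorem to compact sets of positive
measure and solved Newman's problem on products of M\"untz polynomials. Mao and
Wu \cite{MW} have recently shown that the extension fails on every compact set of
measure zero.

Now let the numerator and the denominator come from different spaces:
$$
R(\La,\Ga):=\{p/q:\ p\in M(\La),\ q\in M(\Ga),\ q\not\equiv0\}.
$$
The problem of deciding for which pairs this class is dense goes back to Newman's
lectures \cite{Ne}. Zhou \cite{Zh} extended Somorjai's theorem to certain pairs
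of sequences. Gierz and Shekhtman \cite{GS} gave a duality criterion for the
density of quotients from one general subspace. To our knowledge, no necessary and
sufficient condition on $\La$ and $\Ga$ has been known.

We give such a condition for all pairs (\ref{seq}) and all compact sets of
positive measure. We also show what form the limit functions take when it fails.
The main tool is a maximal version of (\ref{be}). Techniques taken from earlier
work are identified where they are used.

Throughout, $c,c_1,c_2,\ldots$ are positive absolute constants, and the value of
$c$ may change from line to line. We write $d(z,Y):=\inf_{y\in Y}|z-y|$.

\section{Main Results}

For the sequences (\ref{seq}) put
$$
\sigma^*(\La,\Ga):=\sum_{\la\in\La}\frac1{1+d(\la,\Ga)}
+\sum_{\ga\in\Ga}\frac1{1+d(\ga,\La)} .
$$

\begin{theorem}\label{th1}
Let $A\subset[0,1]$ be a compact set with $|A|>0$. The following statements are
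equivalent.

{\rm(i)} $\sigma^*(\La,\Ga)=\infty$.

{\rm(ii)} Every $f\in C[0,1]$ is a uniform limit on $[0,1]$ of quotients
$p/q\in R(\La,\Ga)$ with $q>0$ on $[0,1]$.

{\rm(iii)} Every $f\in C(A)$ is the limit, almost everywhere on $A$, of a sequence
from $R(\La,\Ga)$.
\end{theorem}

Condition (i) holds when $\La=\Ga$. It also follows from (\ref{muntz}), since
$d(\la,\Ga)\le\la$. However, it can hold when neither $M(\La)$ nor $M(\Ga)$ is
dense and the two sequences drift apart. For example, let $a>0$ and
$$
\La=\{(2k)^a:k\ge0\},\qquad \Ga=\{0\}\cup\{(2k+1)^a:k\ge0\}.
$$
Then $R(\La,\Ga)$ is dense exactly when $a\le2$. Thus even squares over odd
squares give a dense class, while even cubes over odd cubes do not. For
$$
\La=\{0\}\cup\{2^k:k\ge1\},\qquad \Ga=\{0\}\cup\{2^k+k^a:k\ge1\},
$$
the class is dense exactly when $a\le1$.

The normalization $\la_0=\ga_0=0$ does not restrict the problem in $C[0,1]$.
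Indeed, if $p/q$ has a finite nonzero limit at $0$, then the lowest exponents of
$p$ and $q$ coincide. So the sequences must have a common term. If $\kappa$ is the
least one, we may delete the exponents below $\kappa$ and divide $p$ and $q$ by
$x^\kappa$.

The next statement is the counterpart of the Clarkson--Erd\H os--Schwartz theorem.

\begin{theorem}\label{th2}
Let $\sigma^*(\La,\Ga)<\infty$, and let a sequence from $R(\La,\Ga)$ converge to a
finite function $f$ almost everywhere on a measurable set $A\subset[0,1]$. Then
there are $x_0\in[0,1]$ and a function $F$, meromorphic in a complex neighborhood
of $(0,x_0)$, such that
$$
f=F\ \mbox{ a.e. on }A\cap(0,x_0),\qquad f=0\ \mbox{ a.e. on }A\cap(x_0,1).
$$
\end{theorem}

Both parts can be present: $1/(1+(x/x_0)^{\ga_n})$ tends to $1$ for $x<x_0$ and to
$0$ for $x>x_0$.

The quantitative results are best stated in the variable $t=\log x$. For
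$X\subset\R$, let $E(X)$ be the real linear span of the functions $e^{\la t}$,
$\la\in X$. For disjoint nonempty finite sets $X,Y\subset\R$ put
$$
\sigma(X,Y):=\sum_{\la\in X}\frac1{d(\la,Y)}+\sum_{\ga\in Y}\frac1{d(\ga,X)} .
$$

\begin{theorem}\label{th3}
For nonzero $p\in E(X)$, $q\in E(Y)$, and $L\ge2$,
\begin{equation}\label{remez}
\left|\left\{t\in\R:\ \frac1L\le\left|\frac{p(t)}{q(t)}\right|\le L\right\}\right|
\le c_1\,\sigma(X,Y)\log L .
\end{equation}
\end{theorem}

The case of one-point sets shows that the factor $\log L$ is needed. The quantity
$\sigma(X,Y)$ has the right order for every choice of exponents.

\begin{theorem}\label{th4}
For any disjoint nonempty finite sets $X,Y\subset\R$ there are $p\in E(X)$,
$q\in E(Y)$, and an interval $I$ with $|I|\ge c_2\,\sigma(X,Y)$ such that
$$
q(t)>0,\qquad \frac12\le\frac{p(t)}{q(t)}\le2,\qquad t\in I .
$$
\end{theorem}

\section{Auxiliary Constructions and Results}

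Lemmas \ref{poly}--\ref{normal} serve the upper estimates. Lemmas \ref{select} and
\ref{constr} are used to build approximants.

The first lemma is a variant of the weak-type estimate for a logarithmic
derivative. The harmonic measure argument is classical; compare \cite{Na}.

\begin{lemma}\label{poly}
Let $P\not\equiv0$ be an algebraic polynomial of degree $n$ and let $y>0$. For all
$t$ outside a set of measure at most $cn/y$,
$$
|P(s)|\le e^{y|s-t|}|P(t)|,\qquad s\in\R .
$$
\end{lemma}

\begin{proof}
We may assume that $n\ge1$. Reflecting zeros, we obtain a polynomial $Q$ which has
no zeros in the open upper half-plane and satisfies $|Q|=|P|$ on $\R$. The
function $g:=-Q'/Q$ maps this half-plane into itself. Put $a:=y/\sqrt2$, and let
$h(z)$ be the harmonic measure of $\R\setminus[-a,a]$ at the point $g(z)$. Then
$h$ is harmonic, $0<h<1$, and $h(z)\ge1/2$ exactly when $|g(z)|\ge a$.

Since $g(iv)=in/v+O(v^{-2})$ as $v\to\infty$, the function $h$ is the Poisson
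integral of a nonnegative function with integral
$$
\lim_{v\to\infty}\pi v\,h(iv)=\frac{2n}{a}.
$$
The nontangential maximal operator for Poisson integrals is of weak type $(1,1)$
\cite[Chapter I]{Ga}. Hence, for $t$ outside a set of measure at most $cn/a$, we
have $|g|<a$ in the cone $|\mathrm{Re}\,z-t|\le\mathrm{Im}\,z$, $z\ne t$.
Integration along a side of this cone gives
$$
|Q(s)|\le|Q(s+i|s-t|)|\le e^{\sqrt2a|s-t|}|Q(t)| ,
$$
where the first inequality follows from the location of the zeros of $Q$.
\end{proof}

\begin{lemma}\label{dom}
Let $g_1,\ldots,g_m$ be positive continuous functions on a measurable set
$G\subset\R$, let $K,L\ge1$, and let
$$
\be_1<\al_2\le\be_2<\cdots\le\be_{m-1}<\al_m .
$$
Suppose that, for $s,t\in G$ with $s<t$,
$$
g_j(t)\le Ke^{\be_j(t-s)}g_j(s)\quad(j<m),\qquad
g_j(s)\le Ke^{-\al_j(t-s)}g_j(t)\quad(j>1).
$$
Then for all $t\in G$ outside a set of measure at most
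$$
2\log(3KL)\sum_{j<m}\frac1{\al_{j+1}-\be_j}
$$
there is an index $j$ such that $\sum_{k\ne j}g_k(t)\le g_j(t)/L$.
\end{lemma}

\begin{proof}
Put $R_j:=\sum_{k>j}g_k\big/\sum_{k\le j}g_k$. For $j<m$ and $s<t$ in $G$,
$$
R_j(t)\ge K^{-2}e^{(\al_{j+1}-\be_j)(t-s)}R_j(s).
$$
Therefore the set $\{t\in G:1/(3L)\le R_j(t)\le3L\}$ has diameter at most
$2\log(3KL)/(\al_{j+1}-\be_j)$.

Let $t$ lie in none of these sets. Since $R_m=0$, there is a least $j$ with
$R_j(t)<1/(3L)$. If $j>1$, then $R_{j-1}(t)>3L$. So each of the sums
$\sum_{k>j}g_k(t)$ and $\sum_{k<j}g_k(t)$ is less than
$(3L+1)^{-1}\sum_kg_k(t)$. It follows that
$$
\sum_{k\ne j}g_k(t)\le\frac{2}{3L-1}\,g_j(t)\le\frac{g_j(t)}{L}.
$$
\end{proof}

We shall need repeated exponents. If $X$ is a multiset of $n$ real numbers, let
$E(X)$ be spanned by the $n$ functions $t^ke^{\la t}$, where $k\ge0$ is less than
the multiplicity of $\la$ in $X$. By Rolle's theorem, a nonzero $f\in E(X)$ has at
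most $n-1$ real zeros, counted with multiplicity. We call $f$ {\it full} in $E(X)$
if it has exactly $n-1$. The following lemma is in the spirit of the comparison
theorems for Descartes systems; see \cite{Sm} and \cite[Chapter 3]{BEbook}.

\begin{lemma}\label{lower}
Let $f$ be full in $E(X)$, and let $X'$ be obtained from $X$ by replacing one copy
of $\la$ with $\la'<\la$. Then $f=wg$, where $g$ is full in $E(X')$ and $w$ is
positive and increasing on $\R$.
\end{lemma}

\begin{proof}
We begin with an observation. Let $F$ be full in $E(Z)$, where $Z$ has at least two
elements, and let $z\in Z$. Let $\tau$ be the largest zero of $F$. By Rolle's
theorem, $F'-zF=e^{zt}(e^{-zt}F)'$ is full in $E(Z\setminus\{z\})$, and all its
zeros lie in $(-\infty,\tau]$. Since $F(\tau)=0$, the functions $F$ and $F'-zF$
have the same sign near $+\infty$.

Let $X$ have $n$ elements. Choose a nonzero $g\in E(X')$ which vanishes at the
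$n-1$ zeros of $f$, with multiplicities. It has no other zeros, so $w:=f/g$ is
analytic and zero-free on $\R$. We may assume that $f$ and $g$ are positive near
$+\infty$. Then $w>0$.

For every constant $u$, the function $f-ug=(w-u)g$ belongs to the
$(n+1)$-dimensional space $E(X\cup\{\la'\})$. It is not identically zero, because
$f$ has too many zeros to belong to $E(X)\cap E(X')=E(X\setminus\{\la\})$. Hence
$w-u$ has at most one zero, and $w$ is strictly monotone.

Now let $u$ be a value of $w$. Then $f-ug$ is full in $E(X\cup\{\la'\})$. Put
$T:=\prod_{z\in X\setminus\{\la\}}(d/dt-z)$. By the observation, $Tf=ae^{\la t}$
with $a>0$, and $Tg=be^{\la't}$. Thus $T(f-ug)$ is positive near $+\infty$. By
the observation again, so is $f-ug$. Therefore $w>u$ near $+\infty$, and $w$
increases.
\end{proof}

We also use a theorem of Karlin \cite{Ka}; see \cite[Chapter II, \S10]{KS} or
\cite[Chapter 7]{Di}. Let $U\subset C[a,b]$ be a space of dimension $m+1\ge2$
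whose nonzero elements have at most $m$ distinct zeros. Then every strictly
positive $u\in U$ can be written as
\begin{equation}\label{karlin}
u=u_1+u_2,\qquad u_1,u_2\in U\setminus\{0\},\qquad u_1,u_2\ge0\ \mbox{ on }[a,b],
\end{equation}
where each of $u_1,u_2$ has $m$ zeros, provided that interior zeros are counted
twice and zeros at the endpoints once.

We can now prove the maximal form of the Remez inequality.

\begin{lemma}\label{max}
If $X\subset(0,\infty)$ is finite and $f\in E(X)$, then
\begin{equation}\label{maxin}
\Big|\Big\{t\in\R:\ \sup_{s\le t}|f(s)|>3|f(t)|\Big\}\Big|
\le c\sum_{\la\in X}\frac1\la .
\end{equation}
\end{lemma}

\begin{proof}
Denote the set in (\ref{maxin}) by $\Omega(f)$, and assume that $f\not\equiv0$.
Round each $\la\in X$ down to a power $4^k$, $k\in\Z$. Let $\widetilde X$ be the
resulting multiset and let $n_k$ be the multiplicity of $4^k$ in it. Then
$$
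b:=\sum_kn_k4^{-k}\le4\sum_{\la\in X}\frac1\la .
$$

{\it Step 1: $|\Omega(g)|\le cb$ for $g\in E(\widetilde X)$.}
Write $g=\sum_kP_k(t)e^{4^kt}$, where $\deg P_k<n_k$ and zero terms are omitted.
Put $g_k:=|P_k(t)|e^{4^kt}$. Apply Lemma \ref{poly} to each $P_k$ with $y=4^k/2$.
We obtain a set $G$ with $|\R\setminus G|\le cb$ such that, for $t\in G$,
\begin{equation}\label{cl}
g_k(s)\le e^{-\frac12 4^k(t-s)}g_k(t)\quad(s\le t),\qquad
g_k(s)\le e^{\frac32 4^k(s-t)}g_k(t)\quad(s\ge t).
\end{equation}
Since $\frac124^{k+1}-\frac324^k=\frac124^k$, Lemma \ref{dom} applies with $K=1$
and $L=2$. It shows that $\sum_kg_k(t)\le3|g(t)|$ for $t\in G$ outside a set of
measure at most $cb$. For such $t$ and $s\le t$, (\ref{cl}) gives
$$
|g(s)|\le\sum_kg_k(s)\le\sum_kg_k(t)\le3|g(t)| .
$$

{\it Step 2: $|\Omega(f)|\le cb$ if $f$ is full in $E(X)$.}
Repeated use of Lemma \ref{lower} gives $f=wg$, where $g\in E(\widetilde X)$ and
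$w$ is positive and nondecreasing. Hence $\Omega(f)\subset\Omega(g)$.

{\it Step 3: the general case.}
Let $X$ have $n$ elements, and let $f$ have $r<n-1$ real zeros, counted with
multiplicity. Take $N$ so large that they lie in $(-N,N)$. Consider the quotients
$h/f$, where $h\in E(X)$ vanishes at the zeros of $f$ to at least the same order.
They form a space $U$ of real analytic functions, of dimension at least $n-r$. A
nonzero element of $U$ has at most $m:=n-1-r$ zeros, so $\dim U=m+1$.

Apply (\ref{karlin}) to $1\in U$ on $[-N,N]$, and put $f_i:=fu_i$. An interior zero
of $u_i$ is at least double. So $f_1$ and $f_2$ are full in $E(X)$, and
$$
|f|=|f_1|+|f_2|\quad\mbox{on }[-N,N].
$$
Consequently,
$$
\Big\{t\in[-N,N]:\ \max_{-N\le s\le t}|f(s)|>3|f(t)|\Big\}
\subset\Omega(f_1)\cup\Omega(f_2).
$$
By Step 2, the set on the left has measure at most $cb$. As $N\to\infty$, it
increases to $\Omega(f)$.
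\end{proof}

Let $Z_1,Z_2,\ldots$ be a finite or infinite family of at least two nonempty finite
subsets of $\R$, with $\max Z_j<\min Z_{j+1}$. We call these sets {\it blocks}, and
put
\begin{equation}\label{S}
Z:=\bigcup_jZ_j,\qquad S:=\sum_j\sum_{z\in Z_j}\frac1{d(z,Z\setminus Z_j)} .
\end{equation}
For $p\in E(Z)$, let $p^{[j]}$ be the part of $p$ with exponents in $Z_j$.

\begin{lemma}\label{block}
There is a number $\al>\max Z_1$, depending only on the blocks, with the following
property. Let $p,q\in E(Z)$ be not both zero, let $g_j:=|p^{[j]}|+|q^{[j]}|$, and
let $L\ge2$. Then for all $t$ outside a set of measure at most $c_3S\log L$:

{\rm(a)} there is an index $j$ with $g_j(t)>0$ and
$\sum_{k\ne j}g_k(t)\le g_j(t)/L$;

{\rm(b)} $g_k(s)\le3e^{-\al(t-s)}g_k(t)$ for all $k\ge2$ and $s\le t$.
\end{lemma}

\begin{proof}
For two consecutive blocks put
$$
D_j:=\min Z_{j+1}-\max Z_j,\quad
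\be_j:=\max Z_j+\frac{D_j}3,\quad
\al_{j+1}:=\min Z_{j+1}-\frac{D_j}3 .
$$
If $z\in Z_j$, then each of the numbers $z-\al_j$ and $\be_j-z$ which is defined is
at least $d(z,Z\setminus Z_j)/3$. Also, $\sum_j1/D_j\le S$.

Apply Lemma \ref{max} to the functions $e^{-\al_jt}p^{[j]}(t)$ and
$e^{\be_jt}p^{[j]}(-t)$, and to the corresponding functions for $q$. We obtain a
set $G$ with $|\R\setminus G|\le cS$ such that, for $t\in G$,
$$
g_j(s)\le3e^{-\al_j(t-s)}g_j(t)\quad(s\le t),\qquad
g_j(s)\le3e^{\be_j(s-t)}g_j(t)\quad(s\ge t).
$$
This gives (b) with $\al:=\al_2$.

Only finitely many $g_j$ are not identically zero. Remove their zeros from $G$ and
apply Lemma \ref{dom} to these functions, with $K=3$. Since $\al_k-\be_j\ge D_j/3$
for $k>j$, we obtain (a) outside a further set of measure at most $6S\log(9L)$.
\end{proof}

Suppose that, for the index $j$ in (a), one of $p^{[j]}$ and $q^{[j]}$ is
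identically zero. Then the triangle inequality gives
\begin{equation}\label{pure}
\max(|p(t)|,|q(t)|)\ge\Big(1-\frac1L\Big)g_j(t)
\ge(L-1)\min(|p(t)|,|q(t)|).
\end{equation}

The next fact is classical \cite{Sc}. We recall its short proof.

\begin{lemma}\label{normal}
Let $\sum_{\la\in\La}1/(1+\la)<\infty$ and $\tau\in\R$. The functions $f\in E(\La)$
with $|f|\le1$ on $(-\infty,\tau]$ are locally uniformly bounded in the sector
$|\arg(\tau-t)|<\pi/4$.
\end{lemma}

\begin{proof}
We may take $\tau=0$. For $f=\sum_{\la\in X}a_\la e^{\la t}$, with $X\subset\La$
finite, put
$$
F(z):=\sum_{\la\in X}\frac{a_\la}{\la-z},\qquad
B(z):=\prod_{\la\in X}\frac{\la-z}{\la+2+z}.
$$
On the line $\mathrm{Re}\,z=-1$ we have $|B|=1$ and
$|F(z)|=|\int_{-\infty}^0f(t)e^{-zt}dt|\le1$. By the maximum principle,
$|FB|\le1$ to the right of this line. Hence, on the rays $z=-1+re^{\pm i\pi/4}$,
$$
|F(z)|\le\prod_{\la\in\La}\Big(1+\frac{3r}{1+\la}\Big)=e^{o(r)},\qquad r\to\infty .
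$$
For $|\arg(-t)|<\pi/4$, the residue theorem bounds $2\pi|f(t)|$ by the integral of
$|F(z)e^{zt}|$ over these two rays. This proves the lemma.
\end{proof}

We turn to the constructions.

\begin{lemma}\label{select}
Let the points of a finite set $J\subset\R$ carry weights $b(y)>0$ such that
\begin{equation}\label{sep1}
|y-y'|\ge\frac1{\max(b(y),b(y'))},\qquad y,y'\in J,\ y\ne y' .
\end{equation}
For every $K\ge1$ there is $J'\subset J$ such that
$\sum_{J'}b(y)\ge(10K)^{-1}\sum_Jb(y)$ and
\begin{equation}\label{sep2}
|y-y'|\ge\frac K{\min(b(y),b(y'))},\qquad y,y'\in J',\ y\ne y' .
\end{equation}
\end{lemma}

\begin{proof}
Select a point $y$ of largest weight. Remove all $y'$ with $|y'-y|<K/b(y')$,
including $y$ itself. Repeat this with the remaining points until none is left. The
selected points satisfy (\ref{sep2}).

Consider the points removed at the step where $y$ is selected. Let
$\be=2^{-i}b(y)$, $i\ge0$. Those with weight in $(\be/2,\be]$ lie within $2K/\be$
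of $y$, and by (\ref{sep1}) they are at least $1/\be$ apart. So there are at most
$5K$ of them. Summing over $i$, we see that the weight removed at this step is at
most $10Kb(y)$.
\end{proof}

Let $0<\ve<1$ and $y_0<y_1<\cdots<y_{n+1}$. For $i=1,\ldots,n$, let $X_i$ be a
finite set and $b_i$ a positive number such that
\begin{equation}\label{h1}
X_i\subset\Big[y_i,\frac{y_i+y_{i+1}}2\Big]\quad\mbox{or}\quad
X_i\subset\Big[\frac{y_{i-1}+y_i}2,y_i\Big],
\end{equation}
\begin{equation}\label{h2}
b_i\le\sum_{\la\in X_i}\frac1{|\la-y_i|},\qquad
\min(y_i-y_{i-1},\,y_{i+1}-y_i)\ge\frac1{\ve^2b_i}.
\end{equation}
Here and below $1/0:=\infty$. Given $t_0\in\R$, put $t_i:=t_{i-1}+\ve b_i$ for
$i=1,\ldots,n$. Define
\begin{equation}\label{w}
w_0(t):=e^{y_0t},\qquad
w_{i+1}(t):=w_i(t)\,e^{(y_{i+1}-y_i)(t-t_i)}\quad(0\le i\le n),\qquad
w:=\sum_{i=0}^{n+1}w_i .
\end{equation}
Thus $w_i$ is a positive multiple of $e^{y_it}$. Partitions of unity of the form
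$w_i/w$ go back to Somorjai \cite{So}. We show that $w_i$ can be replaced by an
element of $E(X_i)$, with an error which is small compared with $w$ on the whole
line.

\begin{lemma}\label{constr}
Assume {\rm(\ref{h1})} and {\rm(\ref{h2})}, and put $t_{-1}:=-\infty$. If
$0\le k\le n$ and $t_{k-1}\le t\le t_k$, then
\begin{equation}\label{loc}
\sum_{|i-k|\ge2}w_i(t)\le\ve w(t).
\end{equation}
Moreover, there are $p_i\in E(X_i)$ such that
\begin{equation}\label{err}
\sum_{i=1}^n|p_i(t)-w_i(t)|\le11\ve w(t),\qquad t\in\R .
\end{equation}
\end{lemma}

\begin{proof}
If $i\ge k+2$, then $t\le t_{i-1}-\ve b_{i-1}$. By (\ref{h2}) and (\ref{w}),
$$
w_i(t)\le e^{-1/\ve}w_{i-1}(t)\le\ve w_{i-1}(t).
$$
In the same way, $w_i(t)\le\ve w_{i+1}(t)$ if $i\le k-2$. Summation gives
(\ref{loc}).

For (\ref{err}) it suffices to find, for each $i$, a function $p_i\in E(X_i)$ with
\begin{equation}\label{erri}
|p_i-w_i|\le\ve\,(w_{i-1}+9w_i+w_{i+1})\quad\mbox{on }\R .
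\end{equation}
If $y_i\in X_i$, take $p_i:=w_i$. Otherwise we may assume that the first inclusion
in (\ref{h1}) holds, since the substitution $t\mapsto-t$ interchanges the two. Put
$D:=y_{i+1}-y_i$, and let $\mu_1,\ldots,\mu_N\in(0,D/2]$ be the numbers $\la-y_i$,
$\la\in X_i$. Consider
$$
H(t):=\mu_1\cdots\mu_N\,(-t)^N\int_{v_k\ge0,\ \sum v_k\le1}
\exp\Big(t\sum_k\mu_kv_k\Big)\,dv .
$$
This is a normalized divided difference of the exponential function, of the kind
used in \cite{HW}.

For $t\le0$, $H(t)$ is the probability that $\xi_1+\cdots+\xi_N\le|t|$, where the
$\xi_k$ are independent exponential random variables with rates $\mu_k$. Hence
$1-H\in E(\{\mu_1,\ldots,\mu_N\})$, first on $(-\infty,0]$ and then, by
analyticity, on $\R$. Markov's inequality, applied to $\exp(-\sum\xi_k/|t|)$, gives
\begin{equation}\label{H1}
0\le H(t)\le1,\qquad
H(t)\le e\prod_k\Big(1+\frac1{|t|\mu_k}\Big)^{-1}\le\frac{e|t|}{b_i},\qquad t<0 .
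\end{equation}
For $t\ge0$ we have
\begin{equation}\label{H2}
|H(t)|=\mu_1\cdots\mu_N\int_{v_k\ge0,\ \sum v_k\le t}e^{\sum\mu_kv_k}\,dv
\le e^{Dt}\prod_k\frac{\mu_k}{D-\mu_k}\le e^{Dt}.
\end{equation}

Put $\ell:=\ve b_i$ and
$$
p_i(t):=w_i(t)\big(1-H(t-t_i-\ell)\big)\in E(X_i).
$$
If $t_{i-1}-\ell\le t\le t_i+\ell$, then (\ref{H1}) gives
$|p_i-w_i|\le3e\ve w_i\le9\ve w_i$. If $t<t_{i-1}-\ell$, then by (\ref{H1}) and
(\ref{h2}),
$$
|p_i-w_i|\le w_i\le e^{-(y_i-y_{i-1})\ell}w_{i-1}\le\ve w_{i-1}.
$$
If $t>t_i+\ell$, then by (\ref{H2}) and (\ref{h2}),
$$
|p_i-w_i|\le w_i\,e^{D(t-t_i-\ell)}=e^{-D\ell}w_{i+1}\le\ve w_{i+1}.
$$
This proves (\ref{erri}).
\end{proof}

\section{Proofs of Theorems}

We identify $M(\La)$ with $E(\La)$ by means of $x=e^t$.

\begin{proof}[Proof of Theorem \ref{th1}]
The implication (ii)$\Rightarrow$(iii) follows by extending $f$ continuously to
$[0,1]$.

For (iii)$\Rightarrow$(i) we use Theorem \ref{th2}, which is proved independently
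below. Suppose that (iii) holds and $\sigma^*(\La,\Ga)<\infty$. Choose $a$ so that
both $A\cap(0,a)$ and $A\cap(a,1)$ have positive measure. Apply Theorem \ref{th2}
to $f(x):=1+\max(0,x-a)$. Since $f$ has no zeros, $|A\cap(x_0,1)|=0$. Thus $F=1$ on
a set of positive measure, and so $F\equiv1$ on $(0,x_0)$. This is impossible,
because $f>1$ on $A\cap(a,1)$.

It remains to prove (i)$\Rightarrow$(ii).

{\it Step 1: bounded sequences.}
If $\La$ is bounded, then (\ref{muntz}) holds, and we may take $q=1$. Let $\Ga$ be
bounded. It suffices to approximate an algebraic polynomial $f$ with simple zeros
and $f(0)\ne0$. Let $f$ have $k$ zeros in $(0,1]$. Choose a nonzero combination $p$
of $x^{\la_0},\ldots,x^{\la_k}$ which vanishes at these points. By the bound for
the number of zeros, they are simple zeros of $p$, there are no other positive
zeros, and $p(0)\ne0$. So $p/f$ is continuous and zero-free on $[0,1]$, and we may
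assume that it is positive. By M\"untz's theorem it is a uniform limit of functions
$q\in M(\Ga)$. Then $p/q\to f$ uniformly.

{\it Step 2: a symmetric formulation.}
From now on both sequences tend to infinity. We shall prove the following claim.
If $f_1,f_2\in C[0,1]$, $|f_1|,|f_2|\le1$, and $0<\theta<1$, then there are
$p\in M(\La)$, $q\in M(\Ga)$, and a continuous function $w\ge1$ such that
\begin{equation}\label{claim}
|p-f_1w|\le\theta w,\qquad|q-f_2w|\le\theta w\qquad\mbox{on }[0,1].
\end{equation}
Taking $f_1=f$ and $f_2=1$, we get $q>0$ and $|p/q-f|\le2\theta/(1-\theta)$. So the
claim implies (ii). The claim is symmetric in $\La$ and $\Ga$, and therefore we
may assume that
\begin{equation}\label{div}
\sum_{\la\in\La}\frac1{1+d(\la,\Ga)}=\infty .
\end{equation}

Put $\varphi_\nu(t):=f_\nu(\min(1,e^t))$ for $\nu=1,2$. Let $\omega$ be a common
modulus of continuity of these functions on $\R$. Choose $\ve>0$ with
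$\omega(2\ve)+14\ve\le\theta$. Then choose $t_0<0$ so that the oscillation of each
$\varphi_\nu$ on $(-\infty,t_0+1]$ is at most $\ve$.

{\it Step 3: the choice of exponents.}
For $\ga\in\Ga\setminus\{0\}$ let $\ga^-<\ga<\ga^+$ be its neighbors in $\Ga$. Put
$$
X^+(\ga):=\La\cap\Big[\ga,\frac{\ga+\ga^+}2\Big],\qquad
X^-(\ga):=\La\cap\Big[\frac{\ga^-+\ga}2,\ga\Big].
$$
These sets are finite, they cover all but finitely many points of $\La$, and
$d(\la,\Ga)=|\la-\ga|$ for $\la\in X^\pm(\ga)$. By (\ref{div}), we can fix one of
the two signs so that, with $X(\ga):=X^\pm(\ga)$, the weights
$$
b(\ga):=\min\Big(1,\sum_{\la\in X(\ga)}\frac1{|\la-\ga|}\Big)
$$
have an infinite sum.

There are finite sets $J'\subset\Ga\setminus\{0\}$ of arbitrarily large total
weight which satisfy (\ref{sep2}) with $K=\ve^{-2}$. This is clear if $b(\ga)=1$
for infinitely many $\ga$. Otherwise the points with $0<b(\ga)<1$ have infinite
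total weight. For these points $b(\ga)\ge2/|\ga^\pm-\ga|$, with the sign fixed
above. So they satisfy (\ref{sep1}), and Lemma \ref{select} applies to every finite
set of them.

Take such a set $J'$ with total weight at least $2+|t_0|/\ve$. Discard its smallest
point, and denote the others by $y_1<\cdots<y_n$. Put $X_i:=X(y_i)$, $b_i:=b(y_i)$,
and $y_0:=0$. If $y_{n+1}$ is large enough, then (\ref{h1}) and (\ref{h2}) hold.
Since all weights are at most $1$, we have
$$
t_i-t_{i-1}\le\ve\quad(1\le i\le n),\qquad t_{n-1}\ge0 .
$$

{\it Step 4: the approximants.}
Let $w_i$, $w$, and $p_i$ be as in Lemma \ref{constr}. Put $p_0:=w_0=1$ and
$$
p:=\sum_{i=0}^n\varphi_1(t_i)\,p_i\in E(\La),\qquad
q:=\sum_{i=0}^n\varphi_2(t_i)\,w_i\in E(\Ga).
$$
Let $t\le0$. Then $t_{k-1}\le t\le t_k$ for some $k$ with $0\le k\le n-1$. If
$|i-k|\le1$, then
$$
|\varphi_\nu(t_i)-\varphi_\nu(t)|\le\omega(2\ve)+\ve ;
$$
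for $k=0$ this follows from the choice of $t_0$. The other indices, including
$n+1$, are covered by (\ref{loc}). Hence
$$
\Big|\sum_{i=0}^n\varphi_\nu(t_i)w_i(t)-\varphi_\nu(t)w(t)\Big|
\le(\omega(2\ve)+3\ve)\,w(t),\qquad\nu=1,2 .
$$
Together with (\ref{err}), this gives (\ref{claim}) on $(0,1]$. By continuity it
holds at $x=0$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Since $0\in\La\cap\Ga$, the sums $\sum_\La1/(1+\la)$ and $\sum_\Ga1/(1+\ga)$ are at
most $\sigma^*(\La,\Ga)$. In particular, both sequences tend to infinity, and Lemma
\ref{normal} applies to each of them.

{\it Step 1: the blocks.}
Put $Z:=\La\cup\Ga$ and $\delta(z):=\max(d(z,\La),d(z,\Ga))$. Then
$\sum_{z\in Z}1/(1+\delta(z))<\infty$. So there is $z_*$ such that $\delta(z)\ge1$
for all $z\in Z$ with $z\ge z_*$. Every such $z$ belongs to exactly one of the two
sequences.

Cut $Z$ between any two neighboring points $z'<z''$ which satisfy $z'\ge z_*$ and
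belong to different sequences. There are infinitely many cuts. If a cut separates
$z$ from $\zeta$, then the closed interval between $z$ and $\zeta$ contains $z'$
and $z''$. Hence
$$
|z-\zeta|\ge\max(1,\delta(z)).
$$
Erase the first $k$ cuts. The remaining ones divide $Z$ into blocks
$Z_1,Z_2,\ldots$, and each $Z_j$ with $j\ge2$ meets only one of the sequences. Let
$S_k$ be the sum (\ref{S}) for these blocks. The term of $S_k$ which corresponds to
$z$ is at most $2/(1+\delta(z))$, and it tends to zero as $k\to\infty$. By
dominated convergence,
\begin{equation}\label{Sk}
S_k\to0,\qquad k\to\infty .
\end{equation}

{\it Step 2: normalization.}
We regard $A$ as a subset of $(-\infty,0]$ and write the given sequence as
$p_n/q_n$. If $f=0$ a.e., take $x_0=0$. Otherwise let $\tau_0$ be the essential
supremum of the set $\{t\in A:f(t)\ne0\}$. Fix any $\tau<\tau_0$ with
$|A\cap(-\infty,\tau)|>0$.

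By the definition of $\tau_0$, there are an integer $M\ge1$ and a set
$B\subset A\cap(\tau,\tau_0)$ with $|B|>0$ such that
\begin{equation}\label{B}
\frac1M\le\left|\frac{p_n(t)}{q_n(t)}\right|\le M,\qquad t\in B,\ n\ge M .
\end{equation}
Put $L:=3M$. By (\ref{Sk}) we can fix $k$ with $c_3S_k\log L<|B|$. For each
$n\ge M$ there is then a point $s_n\in B$ at which (a) and (b) of Lemma \ref{block}
hold for the pair $p_n,q_n$. By (\ref{pure}) and (\ref{B}), the index in (a) is
$j=1$.

Multiply $p_n$ and $q_n$ by a common constant so that the absolute values of the
coefficients of $p_n^{[1]}$ and $q_n^{[1]}$ add up to $1$. Then
$|p_n^{[1]}|+|q_n^{[1]}|\le1$ on $(-\infty,0]$. By (a) and (b),
\begin{equation}\label{tail}
|p_n(s)-p_n^{[1]}(s)|+|q_n(s)-q_n^{[1]}(s)|
\le\frac3L\,e^{-\al(s_n-s)}\le e^{\al(s-\tau)},\qquad s\le\tau,
\end{equation}
where $\al>\max Z_1\ge0$ does not depend on $n$. In particular, $|p_n|\le2$ and
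$|q_n|\le2$ on $(-\infty,\tau]$.

{\it Step 3: passage to the limit.}
By Lemma \ref{normal} and Montel's theorem, along a subsequence $p_n\to P$ and
$q_n\to Q$ locally uniformly in the sector $|\arg(\tau-t)|<\pi/4$. We may also
assume that the coefficients of $p_n^{[1]}$ and $q_n^{[1]}$ converge. Their limits
define functions $P_1,Q_1\in E(Z_1)$ which are not both zero. By (\ref{tail}),
$$
|P(s)-P_1(s)|+|Q(s)-Q_1(s)|=O(e^{\al s}),\qquad s\to-\infty .
$$
No nonzero element of $E(Z_1)$ is $O(e^{\al s})$ as $s\to-\infty$. So $P$ and $Q$
are not both identically zero.

We have $P=fQ$ a.e. on $A\cap(-\infty,\tau)$, and this set has positive measure.
Thus $Q\equiv0$ would imply $P\equiv0$. Therefore $Q\not\equiv0$, and $f=P/Q$ a.e.
on this set. By the uniqueness theorem, the meromorphic functions $P/Q$ obtained
for different $\tau$ continue one another. Letting $\tau\to\tau_0$, we obtain the
theorem with $x_0:=e^{\tau_0}$.
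\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Divide $Z:=X\cup Y$ into maximal runs of consecutive points which belong to the
same one of the sets $X$ and $Y$. For these blocks, the sum (\ref{S}) equals
$\sigma(X,Y)$. For every $j$, one of $p^{[j]}$ and $q^{[j]}$ is identically zero.

Apply Lemma \ref{block} with $3L$ in place of $L$. By (\ref{pure}), outside a set of
measure at most $c_3\,\sigma(X,Y)\log(3L)$, the larger of $|p(t)|$ and $|q(t)|$ is
at least $3L-1$ times the smaller. Since $3L-1>L$, this gives (\ref{remez}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
The statement is symmetric in $X$ and $Y$, and it is invariant under the
substitution $t\mapsto-t$. For $\ga\in Y$ put
$$
X(\ga):=\{\la\in X:\ \la-\ga=d(\la,Y)\},\qquad
b(\ga):=\sum_{\la\in X(\ga)}\frac1{\la-\ga}.
$$
By the two symmetries we may assume that $\sum_Yb(\ga)\ge\sigma(X,Y)/4$.

If $\ga<\ga'$ belong to $Y$, then $X(\ga)\subset[\ga,(\ga+\ga')/2]$. Hence the
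points of positive weight satisfy (\ref{sep1}). Let $\ve:=1/100$. Lemma
\ref{select} with $K=\ve^{-2}$ gives points $y_1<\cdots<y_n$ of $Y$ whose total
weight is at least $c\,\sigma(X,Y)$. Put $X_i:=X(y_i)$ and $b_i:=b(y_i)$. If $-y_0$
and $y_{n+1}$ are large enough, then (\ref{h1}) and (\ref{h2}) hold.

In the notation of Lemma \ref{constr}, with $t_0:=0$, let
$$
p:=\sum_{i=1}^np_i\in E(X),\qquad q:=\sum_{i=1}^nw_i\in E(Y),\qquad I:=[t_0,t_n].
$$
On $I$ we have $w_0\le w_1$ and $w_{n+1}\le w_n$, so that $w\le3q$. By (\ref{err}),
$$
|p-q|\le33\ve q\le\frac q3\quad\mbox{on }I .
$$
Finally, $|I|=\ve\sum_{i=1}^nb_i\ge c_2\,\sigma(X,Y)$.
\end{proof}

\end{document}
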